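\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fh}{{}_2F_1}

\begin{document}

\title{\textbf{On the uniqueness of extremals in the regional fractional Sobolev inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lane--Emden equation for the regional fractional Laplacian of order $\sigma$ has at most one positive solution in a ball, for all $\sigma\in(1/2,1)$ and all exponents up to and including the critical one. For $n\ge3$ and $\sigma\in[3/4,1)$, we prove uniqueness up to symmetries for the critical equation in the half-space. In both settings the extremals of the Sobolev inequality are nondegenerate.
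\end{abstract}

\section{Introduction}

Let $n\ge2$, $1/2<\sigma<1$, and let $\Omega\subset\R^n$ be open. The regional fractional Laplacian and its quadratic form are
\[
(-\Delta)^\sigma_\Omega u(x)=2\,\mathrm{p.v.}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2\sigma}}\ud y,\qquad
I_{n,\sigma,\Omega}[u]=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\ud x\ud y .
\]
Let $\mathring H^\sigma(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in this form, and put $p_*=\frac{n+2\sigma}{n-2\sigma}$. For $1<p\le p_*$, consider
\begin{equation}\label{eq:min}
\inf\left\{I_{n,\sigma,\Omega}[u]:\ u\in\mathring H^\sigma(\Omega),\ \|u\|_{L^{p+1}(\Omega)}=1\right\}.
\end{equation}
For $p=p_*$ this is the sharp constant $S_{n,\sigma}(\Omega)$ in the regional fractional Sobolev inequality. A minimizer does not change sign, so it is a multiple of a weak solution of
\begin{equation}\label{eq:main}
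(-\Delta)^\sigma_\Omega u=u^p\quad\mbox{in }\Omega,\qquad u\in\mathring H^\sigma(\Omega),\quad u\ge0,\quad u\not\equiv0 .
\end{equation}

For $\Omega=\R^n$ and $p=p_*$, the minimizers were found by Lieb \cite{Lieb}, and all solutions by Chen--Li--Ou \cite{CLO} and Li \cite{Li}. The following results are known for the half-space $\R^n_+$ and the unit ball $B$.
\begin{itemize}
\item Frank--Jin--Xiong \cite{FJX} proved that if $n\ge4\sigma$, then normalized minimizing sequences for $S_{n,\sigma}(\R^n_+)$ are relatively compact up to dilations and translations parallel to the boundary. In particular, a minimizer exists.
\item Fall--Temgoua \cite{FT} proved that if $n\ge4\sigma$, then the infimum of the critical problem among radial functions on $B$ is attained. They asked whether symmetry breaking occurs in $B$.
\item Frank--Jin--Wang \cite{FJW} proved that solutions of the critical equation in $\R^n_+$ are radially symmetric in the first $n-1$ variables. They used a half-space minimizer, for which no formula is available, to estimate $S_{n,\sigma}(\Omega)$ on curved domains.
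\end{itemize}
These results leave open how many minimizers, or solutions, there are. To our knowledge, this has not been determined for any domain with a boundary. Our first theorem does so for the ball, for all values of the parameters.

\begin{thm}\label{thm:ball}
Let $n\ge2$, $1/2<\sigma<1$, $1<p\le p_*$ and $\Omega=B$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:main} has at most one solution. It is radial and strictly decreasing.
\item[(ii)] If $p<p_*$ or $n\ge4\sigma$, then the solution $u$ exists, and the minimizers of \eqref{eq:min} are $\pm u/\|u\|_{L^{p+1}}$. Moreover, the equation $(-\Delta)^\sigma_B\varphi=pu^{p-1}\varphi$ has no nonzero solution in $\mathring H^\sigma(B)$.
\end{enumerate}
\end{thm}

The second theorem classifies the solutions in the half-space.

\begin{thm}\label{thm:half}
Let $n\ge3$, $3/4\le\sigma<1$, $p=p_*$ and $\Omega=\R^n_+$.
\begin{enumerate}
\item[(i)] If $\Theta$ solves \eqref{eq:main}, then every solution has the form
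\begin{equation}\label{eq:family}
t^{\frac{n-2\sigma}2}\,\Theta(t(x-x_0)),\qquad t>0,\quad x_0\in\partial\R^n_+ .
\end{equation}
\item[(ii)] If $n\ge4\sigma$, then every solution is a multiple of a minimizer of $S_{n,\sigma}(\R^n_+)$. The solutions $\varphi\in\mathring H^\sigma(\R^n_+)$ of $(-\Delta)^\sigma_{\R^n_+}\varphi=p\Theta^{p-1}\varphi$ are the linear combinations of
\[
\partial_1\Theta,\ \dots,\ \partial_{n-1}\Theta,\quad x\cdot\nabla\Theta+\tfrac{n-2\sigma}2\Theta .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:stab}
Let $3/4\le\sigma<1$ and $n\ge4\sigma$, and let $\mathcal M$ be the set of real multiples of the functions \eqref{eq:family}. There is $c=c(n,\sigma)>0$ such that for all $v\in\mathring H^\sigma(\R^n_+)$,
\[
I_{n,\sigma,\R^n_+}[v]-S_{n,\sigma}(\R^n_+)\|v\|^2_{L^{p_*+1}}\ge c\inf_{u\in\mathcal M}I_{n,\sigma,\R^n_+}[v-u].
\]
\end{cor}

We have not been able to prove Theorem \ref{thm:half} for $1/2<\sigma<3/4$ or for $n=2$. These restrictions enter only through Proposition \ref{prop:barrier}.

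For the Laplacian, uniqueness in a ball is due to Gidas--Ni--Nirenberg \cite{GNN}. The local counterpart of Theorem \ref{thm:half} is the theorem of Mancini--Sandeep \cite{MS} on hyperbolic space. Both rely on ordinary differential equations. For the full fractional Laplacian, uniqueness of ground states was proved in $\R^n$ by Frank--Lenzmann and Frank--Lenzmann--Silvestre \cite{FL,FLS}, and in a ball by Fall--Weth \cite{FW}; see also \cite{DIS}. Those proofs use that the Morse index is one. Recently, Jiang--Zeng--Zhou \cite{JZZ} treated all positive solutions for a class of equations on the line. Parts (i) of our theorems assume nothing about the energy level or the Morse index, and their proofs use no continuation in a parameter.

The proof orders radial functions by the quotient of their masses in concentric balls. We show that the map $u\mapsto((-\Delta)^\sigma_\Omega)^{-1}u^p$ preserves this order. Monotone iteration then gives one solution that lies below all others. Finally, a Pohozaev identity shows that two ordered solutions coincide.

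Several ingredients come from earlier work. The order is the reversed hazard rate order of probability theory \cite{SS}. It refines the comparison of concentrations used for fractional equations in \cite{VV}. Monotone iteration is classical \cite{Amann}. Combining a monotone quotient with a Pohozaev identity is an idea from the ODE theory of Kwong--Li \cite{KL}. Monotone zero modes and cumulative identities appear in the recent work \cite{XZZ} on the Choquard equation. We pass to hyperbolic space as in \cite{BFL}, and use a formula of Lu--Yang \cite{LY}.

In Section \ref{sec:green}, we put the two problems in a common form and prove the Pohozaev identity. Section \ref{sec:sym} contains the symmetry and monotonicity of solutions, and Section \ref{sec:order} the comparison principle. The main results are proved in Section \ref{sec:uniq}. Appendix \ref{sec:app} constructs the barrier needed for the half-space.

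\section{Green operators}\label{sec:green}

Throughout, functions on $B$ are extended by zero, and
\[
r=|x|,\qquad s=1-r^2,\qquad \alpha=\tfrac n2-\sigma,\qquad \gamma=\alpha+2\sigma-1,\qquad a=\sigma-\tfrac12 .
\]
Monotonicity of a radial function always refers to $r$. Let $K(x,y)=2|x-y|^{-n-2\sigma}$ and $\cL=(-\Delta)^\sigma_{\R^n}$. Let $\cX$ be the space of bounded, radial, locally H\"older continuous functions on $B$.

The mean of $|x-\xi|^{-2\mu}$ over $\xi\in\partial B$ is $\Fh(\mu,\mu+1-\frac n2;\frac n2;r^2)$. We put
\[
k(r)=\Fh(\tfrac n2+\sigma,1+\sigma;\tfrac n2;r^2),\qquad \Phi_H(r)=\Fh(\alpha,1-\sigma;\tfrac n2;r^2).
\]
Both series have positive coefficients, $\Phi_H$ is bounded, and $k\asymp s^{-1-2\sigma}$. The mean of $K(x,y)$ over $|x|=r$, $|y|=b$ is the symmetric function given by
\[
\bar K(r,b)=2b^{-n-2\sigma}k(r/b),\qquad r<b .
\]
A quotient of two power series with positive coefficients is increasing if the quotient of the coefficients is increasing. Hence $k/\Phi_H$ is increasing, and for $0<b<1$,
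\begin{equation}\label{eq:TP}
r\mapsto \bar K(r,b)/k(r)\quad\mbox{is strictly increasing on $[0,b)$ and decreasing on $(b,1)$.}
\end{equation}

\subsection*{The two operators}

We have $(-\Delta)^\sigma_B=\cL-\kappa_B$, where
\[
\kappa_B=\int_{\R^n\setminus B}K(x,y)\ud y=c\,\Fh(\tfrac n2+\sigma,\sigma;\tfrac n2;r^2)=c\,s^{-2\sigma}\Fh(-\sigma,\alpha;\tfrac n2;r^2).
\]
Similarly, $(-\Delta)^\sigma_{\R^n_+}=\cL-\lambda_0x_n^{-2\sigma}$ with a constant $\lambda_0>0$. Fix a M\"obius map $\mathcal T:B\to\R^n_+$. The substitution $u=|\det\mathcal T'|^{\alpha/n}\,\Theta\circ\mathcal T$ turns the critical equation in $\R^n_+$ into $(\cL-\kappa_H)u=u^{p_*}$ in $B$, where $\kappa_H=\lambda_0(2/s)^{2\sigma}$. We therefore study
\begin{equation}\label{eq:A}
Au=u^p\quad\mbox{in }B,\qquad A=\cL-\kappa,
\end{equation}
in two cases:
\[
\mbox{(B)}\quad \kappa=\kappa_B,\ \ \Phi=1,\ \ 1<p\le p_*;\qquad\qquad
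\mbox{(H)}\quad \kappa=\kappa_H,\ \ \Phi=\Phi_H,\ \ p=p_* .
\]
By the fractional Hardy inequalities \cite{BD,Dy}, the form of $A$ is equivalent to $I_{n,\sigma,\R^n}$ in both cases, and the energy space is $\mathring H^\sigma(B)$. We write $G=A^{-1}$, or $G_B$, $G_H$ when the case matters. A \emph{solution} is a nonnegative, nonzero weak solution of \eqref{eq:A} in this space.

In both cases $A\Phi=0$ pointwise in $B$. In case (H), this holds because $|x-\xi|^{-2\alpha}$ is the transform of a constant function on $\R^n_+$ under a M\"obius map sending $\xi\in\partial B$ to infinity. Consequently,
\begin{equation}\label{eq:doob}
Av(x)=\mathrm{p.v.}\int_BK(x,y)\Phi(y)\Big(\frac v\Phi(x)-\frac v\Phi(y)\Big)\ud y .
\end{equation}
The function $\Lambda=2\sigma\kappa+x\cdot\nabla\kappa$ is given, with positive constants $c$, by
\begin{equation}\label{eq:Lambda}
\Lambda=c\,k\quad\mbox{in case (B)},\qquad \Lambda=c\,(2-s)s^{-1-2\sigma}\quad\mbox{in case (H)}.
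\end{equation}
Since $\kappa_B/\kappa_H\to1$ as $r\to1$, the series for $\kappa_B$ shows that
\begin{equation}\label{eq:w}
w:=s^{2\sigma}(\kappa_B-\kappa_H)=\sum_{j\ge1}w_j(1-r^{2j}),\qquad w_j>0,\quad w_j\asymp j^{-1-2\sigma}.
\end{equation}
Thus $w$ is strictly decreasing and $0<w\le Cs$.

\subsection*{Hyperbolic space}

Regard $B$ as $\Hn$ with the metric $4s^{-2}|\mathrm dx|^2$. Let $\tau$ be the geodesic distance from $0$, let $\cH=-\Delta_{\Hn}-\frac{(n-1)^2}4\ge0$, and write $\hat v=s^\alpha v$. On radial functions,
\begin{equation}\label{eq:H}
\cH=-\big(\vartheta-\tfrac{n-1}2\big)^2+s\,\vartheta\big(\vartheta+1-\tfrac n2\big),\qquad \vartheta=s\,\tfrac{\mathrm d}{\mathrm ds}.
\end{equation}
Note that $\gamma-\frac{n-1}2=a=\frac{n-1}2-\alpha$. The spherical functions $\phi=s^\alpha\Phi_H$ and $\omega=s^{\gamma+1}k$ satisfy
\[
(\cH+a^2)\phi=0,\qquad (\cH+(a+1)^2)\omega=0 .
\]
Differentiating the Wronskian gives the following fact for smooth radial $Y$:
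\begin{equation}\label{eq:sturm}
(\cH+(a+1)^2)Y\ge0\quad\Longrightarrow\quad Y/\omega\ \mbox{is nonincreasing.}
\end{equation}

Lu--Yang \cite{LY} proved that $s^{\alpha+2\sigma}\cL v=c\,m(\cH)\hat v$ for $v\in C_c^\infty(B)$, where
\[
m(z)=\frac{\Gamma(\sigma+\frac12+i\sqrt z)\,\Gamma(\sigma+\frac12-i\sqrt z)}{\Gamma(\frac12+i\sqrt z)\,\Gamma(\frac12-i\sqrt z)}
=m(0)\prod_{j\ge0}\frac{1+z/(j+\frac12)^2}{1+z/(j+a+1)^2}.
\]
In this normalization $\kappa_H$ corresponds to the constant $\Gamma(2\sigma)\sin(\pi\sigma)/\pi=m(-a^2)$. The zeros and poles of $m$ interlace, so $m$ maps the upper half-plane into itself. Also $m(z)\sim z^\sigma$ as $z\to+\infty$. The partial fraction expansion of such functions (see \cite[Chapters 6, 7]{SSV}) shows that $1/(m(z)-m(-a^2))$ is a sum of terms $(z+\nu_j^2)^{-1}$ with positive coefficients, where
\[
\nu_0=a<a+1<\nu_1<\nu_2<\cdots .
\]
Hence, with $R_j=(\cH+\nu_j^2)^{-1}$,
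\begin{equation}\label{eq:G}
\widehat{G_Hf}=\cG(s^{2\sigma}\hat f),\qquad \cG=\sum_{j\ge0}c_jR_j,\qquad c_j>0,\quad \sum_jc_j\nu_j^{-2}<\infty .
\end{equation}
The kernel of each $R_j$, and so that of $\cG$, is a positive, strictly decreasing function of the hyperbolic distance. For the ball,
\begin{equation}\label{eq:GB}
\widehat{G_Bf}=\cG\big(s^{2\sigma}\hat f+w\,\widehat{G_Bf}\big).
\end{equation}

\subsection*{Boundary behavior}

More general boundary estimates are proved in \cite{FRO}. We include a short proof of what we need.

\begin{lem}\label{lem:bdry}
If $f\in L^\infty(B)$, then $|Gf|+s|\nabla Gf|\le C\|f\|_\infty s^{2\sigma-1}$. There is a linear functional $\ell$ on $\cX$ such that
\[
Gf=\ell(f)s^{2\sigma-1}+O(s^{2\sigma}).
\]
If $\ell(f)=0$, then $|\nabla Gf|\le Cs^{\mu-1}$ for every $\mu<2\sigma$.
\end{lem}

\begin{proof}
Let $F$ be radial with $|F|\le s^\mu$, where $\gamma<\mu\le\gamma+1$. By \eqref{eq:H} and the maximum principle, $|R_jF|\le s^\mu/(\nu_j^2-(a+1)^2)$ for $j\ge1$. The equation $(\cH+a^2)\Psi=0$ has a radial solution $\Psi=cs^\gamma(1+O(s))$, and
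\[
R_0F=\Psi\int_0^\tau\phi F\sinh^{n-1}+\,\phi\int_\tau^\infty\Psi F\sinh^{n-1}
\]
for a suitable $c>0$. Since $\phi\asymp s^\alpha$ and $\alpha+\gamma=n-1$, we obtain
\begin{equation}\label{eq:asym}
\cG F=\mathrm{const}\cdot s^\gamma+O(s^\mu),\qquad\mbox{and}\qquad R_0F\ge cs^\gamma\ \mbox{ if }F>0 .
\end{equation}

The function $G_B1$ is bounded by Moser's iteration. Apply \eqref{eq:asym} to \eqref{eq:GB} with $\mu=\alpha+1>\gamma$. This gives $G_H1\le G_B1\le Cs^{2\sigma-1}$, which bounds $Gf$. Now \eqref{eq:asym} applies to \eqref{eq:G} and \eqref{eq:GB} with $\mu=\gamma+1$, and gives the expansion.

If $|Gf|\le Cs^\mu$ with $2\sigma-1\le\mu<2\sigma$, then $|\cL Gf|\le Cs^{\mu-2\sigma}$. Because $2\sigma>1$, the interior estimates for $\cL$ \cite{Sil}, rescaled to balls of radius $s/8$, give $|\nabla Gf|\le Cs^{\mu-1}$.
\end{proof}

For $f\in\cX$, interior regularity also shows that $Gf$ is locally of class $C^{2\sigma+\va}$, so that $AGf=f$ pointwise. Solutions of \eqref{eq:A} are bounded by the Moser iteration in \cite[Section 2]{FT}, which only uses $(-\Delta)^\sigma_Bu\le u^p$. They are therefore positive and smooth in $B$, and they satisfy the first estimate of Lemma \ref{lem:bdry}.

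Let $D=x\cdot\nabla+\alpha$.

\begin{lem}\label{lem:poh}
We have $\ell(f)=c\int_Bf\Phi$ with $c>0$. If $f\in\cX$, $\ell(f)=0$, $\psi=Gf$, and $v$ is a linear combination of solutions, then
\begin{equation}\label{eq:poh}
\int_B\Lambda v\psi=\int_B(Dv\,A\psi+D\psi\,Av).
\end{equation}
\end{lem}

\begin{proof}
Let $\ell(f)=0$ and $\psi=Gf$. We first claim that
\begin{equation}\label{eq:green}
\int_Bz\,A\psi=\int_B\psi\,Az
\end{equation}
whenever $z$ is smooth in $B$, $|z|\le Cs^{2\sigma-2}$ and $\psi Az\in L^1$.

Fix $\mu\in(1,2\sigma)$. Let $\eta$ be a smooth cut-off at scale $\va$, equal to $0$ for $s\le\va$ and to $1$ for $s\ge2\va$. Identity \eqref{eq:green} holds for $\eta\psi$, and
\[
|A(\eta\psi)-\eta A\psi|(x)=\Big|\mathrm{p.v.}\int K(x,y)(\eta(x)-\eta(y))\psi(y)\ud y\Big|\le\frac{C\va^{\mu+1}}{(\va+s)^{1+2\sigma}} .
\]
Indeed, for $s\ge4\va$ only the layer $s(y)\le2\va$ contributes. For $s\le4\va$, split the integral at $|x-y|=\va$ and use $|\psi|+s|\nabla\psi|\le Cs^\mu$. The integral of the right side against $s^{2\sigma-2}$ is $O(\va^{\mu-1})$, which proves the claim.

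Taking $z=\Phi$ shows that $\ell(f)=0$ implies $\int f\Phi=0$. Hence these two functionals are proportional, and the constant is positive because $G$ preserves positivity.

Next, $v\in W^{1,1}(\R^n)$, and scaling gives $\cL Dv=(x\cdot\nabla+n-\alpha)\cL v$. Thus
\[
A(Dv)=(x\cdot\nabla+n-\alpha)Av+\Lambda v\quad\mbox{in }B .
\]
Here $|\Lambda v\psi|+|\nabla Av|+|Dv|\le Cs^{2\sigma-2}$. Take $z=Dv$ in \eqref{eq:green} and integrate by parts to obtain \eqref{eq:poh}.
\end{proof}

\section{Radial symmetry and monotonicity}\label{sec:sym}

Put $d=2\sigma-(p-1)\alpha=n-(p+1)\alpha\ge0$. By \eqref{eq:G} and \eqref{eq:GB}, a solution satisfies
\begin{equation}\label{eq:int}
\hat u=\cG(P\hat u),\qquad P=w+s^d\hat u^{p-1},
\end{equation}
where $w$ is to be replaced by $0$ in case (H), and then $d=0$. We have $\hat u\le Cs^\gamma$ and $P\le Cs$. In particular, $\hat u\in L^2(\Hn)$.

The maps in \eqref{eq:family} act transitively on $\Hn$ by isometries, and they act on $\hat u$ by composition. In case (H) we may therefore assume that $\hat u$ attains its maximum at $0$. We then call $u$ \emph{normalized}. In case (B), every solution is called normalized.

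\begin{prop}\label{prop:sym}
If $u$ is a normalized solution, then $u$ is radial and $\hat u/\phi$ is nonincreasing.
\end{prop}

The proof uses the following lemma. Primes denote derivatives in $\tau$.

\begin{lem}\label{lem:ode}
Let $F$ and $W$ be positive and radial, with $F$ continuous and $W$ smooth. Assume $F\le Cs^{\gamma+1}$ and $W\asymp s^\mu$ for some $\mu\le\gamma$. If the positive part of $h=(\cH+\nu_j^2)W/F$ is nondecreasing, then $R_jF/W$ is nonincreasing.
\end{lem}

\begin{proof}
Let $\eta=R_jF/W$ and $J=\sinh^{n-1}\!\tau\;W^2\eta'$. Then $J(0)=0$ and
\[
J'=\sinh^{n-1}\!\tau\;WF\,(\eta h-1).
\]
If $J>0$ somewhere, then $J>0$ and $J'>0$ at some point. From there on, $\eta h$ is nondecreasing as long as $J>0$. Hence $J\ge c>0$ for all large $\tau$. But $0<\eta\le Cs^{\gamma-\mu}$ by \eqref{eq:asym}. This is a contradiction if $\mu<\gamma$. If $\mu=\gamma$, then $\sinh^{n-1}\!\tau\;W^2\to0$, so $\eta'\to\infty$, which is again a contradiction.
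\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
\emph{Step 1.} We use moving planes in integral form, as in \cite{CLO}. Fix a geodesic ray from $0$. For $t>0$, let $\Pi_t$ be the hyperbolic hyperplane orthogonal to the ray at distance $t$. Let $\Sigma_t$ be the side of $\Pi_t$ not containing $0$, and let $x^t$ be the reflection of $x$. Put $F=P\hat u$, $z_t(x)=\hat u(x)-\hat u(x^t)$ and $E_t=\{x\in\Sigma_t:z_t>0\}$. For $x\in\Sigma_t$,
\begin{equation}\label{eq:mp}
z_t(x)=\int_{\Sigma_t}\big(\cG(x,y)-\cG(x,y^t)\big)\big(F(y)-F(y^t)\big)\ud V(y),
\end{equation}
and the kernel is positive. Since $w$ and $s^d$ are nonincreasing, $F(y)-F(y^t)\le pP(y)z_t^+(y)$. Therefore
\[
\|z_t\|_{L^2(E_t)}\le p\,\|\cG P1_{E_t}\|\,\|z_t\|_{L^2(E_t)} .
\]
The operator $\cG P$ is compact on $L^2(\Hn)$, because $P$ is bounded and vanishes at infinity. Hence $\|\cG P1_{E_t}\|\to0$ along any sequence with $1_{E_t}\to0$ a.e. In particular, $z_t\le0$ in $\Sigma_t$ for large $t$.

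Let $t_0$ be the smallest number such that $z_t\le0$ in $\Sigma_t$ for all $t>t_0$, and suppose $t_0>0$. By \eqref{eq:mp}, either $z_{t_0}<0$ in $\Sigma_{t_0}$, or $\hat u$ and $F$ are symmetric about $\Pi_{t_0}$. In the first case $1_{E_t}\to0$ a.e.\ as $t\to t_0$, which contradicts the choice of $t_0$. The second is impossible in case (B), since $w$ is strictly decreasing.

In case (H), symmetry about $\Pi_{t_0}$ implies that $\hat u$ is maximal at distance $2t_0$ along the ray. As $\hat u$ is nonincreasing along the ray beyond $\Pi_{t_0}$, it is constant between the distances $t_0$ and $2t_0$. By \eqref{eq:mp}, $\hat u$ is then symmetric about $\Pi_t$ for $t_0\le t<2t_0$. So it is invariant under a hyperbolic translation, which contradicts its decay.

Hence $t_0=0$ for every ray, and $\hat u$ is radial and nonincreasing.

\emph{Step 2.} The function $q=-\phi'/\phi$ satisfies $q'=q^2-(n-1)q\coth\tau+\alpha\gamma$, with $q(0)=0$ and $q'(0)>0$. At a first zero of $q'$ we would have $q''=(n-1)q/\sinh^2\tau>0$, which is impossible. So $q$ is positive and increasing. For $0\le t\le1$,
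\[
(\cH+\nu_j^2)\phi^t=\big(\mathrm{const}+t(1-t)q^2\big)\phi^t .
\]
By Lemma \ref{lem:ode}, if $F/\phi^t$ is nonincreasing, then so is every $R_jF/\phi^t$.

This applies with $t=0$. Lemma \ref{lem:ode} also shows that $R_0F/\phi$ is nonincreasing. Together with \eqref{eq:asym}, these facts give
\[
-\hat u'\ge-c_0(R_0F)'\ge c_0\,q\,R_0F\ge\va q\hat u
\]
for some $\va>0$. So $\hat u/\phi^\va$ is nonincreasing. By \eqref{eq:w}, $w/s^{\alpha\va}$ is nonincreasing for small $\va$, and hence so is $w/\phi^\va$. Thus $P/\phi^\va$ is nonincreasing for some $\va>0$.

Consequently, if $\hat u/\phi^t$ is nonincreasing and $t'=\min\{1,t+\va\}$, then $F/\phi^{t'}$ is nonincreasing, and therefore so is $\hat u/\phi^{t'}$. After finitely many steps we reach $t=1$.
\end{proof}

We now return to the Euclidean operator $A$. The following observation will be used twice. Let $X\in C([0,1])$, and let $r_1<r_2$ maximize $X(r_2)-X(r_1)$ among pairs $r_1\le r_2$. Then
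\begin{equation}\label{eq:ext}
X\ge X(r_1)\ \mbox{ on }[0,r_2],\qquad X\le X(r_2)\ \mbox{ on }[r_1,1].
\end{equation}
Suppose that $\mu_1,\mu_2$ are nonnegative measures with $\mu_1\ge\mu_2$ on $[0,r_1)$ and $\mu_1\le\mu_2$ on $(r_2,1]$. Then, whenever the integrals converge,
\begin{equation}\label{eq:two}
\int(X(r_1)-X)\ud\mu_1\le\int(X(r_2)-X)\ud\mu_2 .
\end{equation}
On $[0,r_1)$ this is seen by replacing first $\mu_1$ by $\mu_2$ and then $X(r_1)$ by $X(r_2)$. On $(r_2,1]$ one makes the same replacements in the opposite order. On $[r_1,r_2]$ the left integrand is nonpositive and the right one is nonnegative.

\begin{lem}\label{lem:mono}
If $f\in\cX$, $f\ge0$, $f\not\equiv0$, and $f/k$ is nonincreasing, then $Gf/\Phi$ is strictly decreasing.
\end{lem}

\begin{proof}
The function $X=Gf/\Phi$ is positive on $[0,1)$ and vanishes at $1$. If it is not strictly decreasing, there is a maximizing pair $r_1<r_2<1$ as above. By \eqref{eq:ext}, both are critical points of $X$. So the integral \eqref{eq:doob} converges absolutely there, and
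\[
\frac{f(r_i)}{k(r_i)}=\int_0^1(X(r_i)-X)\ud\mu_i,\qquad \mathrm d\mu_i=|\partial B|\,\frac{\bar K(r_i,b)}{k(r_i)}\,\Phi(b)\,b^{n-1}\ud b .
\]
By \eqref{eq:TP}, inequality \eqref{eq:two} applies. It is strict, because near $b=1$ we have $\mu_1<\mu_2$ and $X<X(r_2)$. This contradicts the monotonicity of $f/k$.
\end{proof}

\begin{prop}\label{prop:barrier}
Assume case (B), or case (H) with $n\ge3$ and $\sigma\ge3/4$. There is a positive, nonincreasing $V\in\cX$ with the following properties.
\begin{enumerate}
\item[(i)] If $v\in\cX$ is positive and $v/V$ is nonincreasing, then $G(v^p)/V$ is nonincreasing.
\item[(ii)] If $u$ is a normalized solution, then $u/V$ is nonincreasing and $\Lambda u/k$ is strictly decreasing.
\end{enumerate}
\end{prop}

\begin{proof}[Proof in case (B)]
Take $V=1$. Part (i) follows from Lemma \ref{lem:mono}. For (ii), write
\[
\frac{u^p}k=\frac{\hat u}\phi\cdot\frac\phi\omega\cdot s^d\hat u^{p-1}.
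\]
Each factor is nonincreasing, by Proposition \ref{prop:sym} and \eqref{eq:sturm}. By Lemma \ref{lem:mono}, $u$ is strictly decreasing. By \eqref{eq:Lambda}, $\Lambda u/k$ is a positive multiple of $u$.
\end{proof}

The proof in case (H) is given in Appendix \ref{sec:app}.

\section{Comparison of concentration}\label{sec:order}

For $f\in\cX$, let $M_f(r)=\int_{B_r}f\Phi$. If $g\in\cX$ is positive, we write
\[
f\succeq g\qquad\mbox{if}\qquad M_f/M_g\ \mbox{ is nonincreasing on }(0,1).
\]
This is equivalent to $f/g\le M_f/M_g$ on $(0,1)$, and it holds whenever $f/g$ is nonincreasing. The relation is unchanged if $f$ or $g$ is multiplied by a positive constant, or if a multiple of $g$ is added to $f$.

\begin{prop}\label{prop:order}
Let $f,g\in\cX$, with $g$ positive and nonincreasing, and suppose $f\succeq g$. Then:
\begin{enumerate}
\item[(i)] $g^{p-1}f\succeq g^p$, and $f^p\succeq g^p$ if $f>0$;
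\item[(ii)] $Gf\succeq Gg$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $r$ and put $t=f(r)/g(r)$. Then $M_{f-tg}\ge0$ on $[0,r]$. Since $g^{p-1}$ is nonincreasing, integration by parts gives $M_{g^{p-1}(f-tg)}(r)\ge0$. This is the first assertion. The second follows from $f^p-t^pg^p\ge pt^{p-1}g^{p-1}(f-tg)$.

(ii) Put $X=M_{Gf}/M_{Gg}$ and $Y=M_f/M_g$. Both are continuous on $[0,1]$, and $Y$ is nonincreasing.

\emph{Step 1: an equation at critical points of $X$.} Let $r\in(0,1)$ satisfy $X'(r)=0$, and put $h=Gf-X(r)Gg$. Then $M_h(r)=0$ and $h(r)=0$. By \eqref{eq:doob} and the symmetry of $K$,
\[
M_{Ah}(r)=\int_{B_r}\int_{B\setminus B_r}K(x,y)\Phi(x)\Phi(y)\Big(\frac h\Phi(x)-\frac h\Phi(y)\Big)\ud y\ud x=\int_0^1N_r\ud M_h,
\]
where
\[
N_r(b)=\int_{B\setminus B_r}\frac{\bar K(b,|y|)}{\Phi(b)}\Phi(y)\ud y\quad(b<r),\qquad
N_r(b)=-\int_{B_r}\frac{\bar K(b,|y|)}{\Phi(b)}\Phi(y)\ud y\quad(b>r).
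\]
Near $b=r$ we have $N_r=O(|b-r|^{-2\sigma})$, $h=O(|b-r|)$ and $M_h=O(|b-r|^2)$. So the integrals converge absolutely, and we may integrate by parts with no contribution from $b=r$. Since $M_h=(X-X(r))M_{Gg}$ and $Ah=f-X(r)g$, we obtain
\begin{equation}\label{eq:crit}
Y(r)-X(r)=\int(X(r)-X)\ud\mu_r,\qquad
\mu_r=\frac{M_{Gg}(b)}{M_g(r)}\Big(\partial_bN_r(b)\ud b-N_r(1)\,\delta_1\Big).
\end{equation}
This formula also holds at $r=0$, with $N_r/M_g(r)$ replaced by its limit $-\bar K(b,0)/(\Phi(b)g(0))$. To see this, note that $h(0)=0$ and $Ah(0)=-\int_B\bar K(0,|y|)h(y)\ud y$, and integrate by parts in the same way.

\emph{Step 2: monotonicity of the measures.} For $b<|y|$, the quotient $\bar K(b,|y|)/\Phi(b)$ is increasing in $b$, by \eqref{eq:TP} and the monotonicity of $k/\Phi$. Hence, for $b<r$, the density of $\mu_r$ is nonnegative and is nonincreasing in $r$.

For $b>|y|$, both $\bar K(b,|y|)/\Phi(b)$ and $-\partial_b\big(\bar K(b,|y|)/\Phi(b)\big)$ are power series in $|y|^2$ with positive coefficients. Here we use that $\Phi$ is nondecreasing. Their quotients by $g(|y|)$ are therefore nondecreasing in $|y|$, and so are the averages of these quotients over $B_r$ with respect to $g\Phi\ud y$. Hence, for $b>r$, the density of $\mu_r$ and its atom at $1$ are nonnegative and nondecreasing in $r$.

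\emph{Step 3.} Suppose that $X$ is not nonincreasing. Choose a maximizing pair $r_1<r_2$, so that $X(r_1)<X(r_2)$ and \eqref{eq:ext} holds. If $r_2<1$, then \eqref{eq:crit} holds at both points. By Step 2 and \eqref{eq:two},
\[
Y(r_1)-X(r_1)\le Y(r_2)-X(r_2).
\]
This gives $Y(r_1)<Y(r_2)$, a contradiction.

If $r_2=1$, then $X(r_1)=\min X$, so $Y(r_1)\le X(r_1)$ by \eqref{eq:crit}. By Lemmas \ref{lem:bdry} and \ref{lem:poh}, $Gf/Gg\to Y(1)$ as $r\to1$. The derivative $X'$ has the sign of $Gf/Gg-X$, and $X\le X(1)$ near $1$. Hence $Y(1)\ge X(1)$. Thus $Y(1)\ge X(1)>X(r_1)\ge Y(r_1)$, again a contradiction.
\end{proof}

\section{Uniqueness and nondegeneracy}\label{sec:uniq}

In this section we assume the hypotheses of Proposition \ref{prop:barrier}. For every solution $u$,
\begin{equation}\label{eq:Du}
\int_Bu^pDu=-\frac d{p+1}\int_Bu^{p+1}.
\end{equation}

\begin{lem}\label{lem:sign}
Let $u$ be a normalized solution, and let $f\in\cX$ satisfy $f\succeq u^p$. Put
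\[
\theta=M_f(1)/M_{u^p}(1),\qquad \psi=Gf-\theta u .
\]
Then $\ell(A\psi)=0$, $\int_Bu^p\psi\ge0$ and $\int_B\Lambda u\psi\ge0$. The last inequality is strict unless $\psi=0$.
\end{lem}

\begin{proof}
The function $g=A\psi=f-\theta u^p$ satisfies $M_g\ge0$ and $M_g(1)=0$. So $\ell(g)=0$. If $h\in\cX$ is nonnegative and $h/k$ is nonincreasing, then Lemma \ref{lem:mono} gives
\[
\int_Bh\psi=\int_Bg\,Gh=-\int_0^1M_g\ud(Gh/\Phi)\ge0 .
\]
This applies to $h=u^p$, because $u$ is nonincreasing by Proposition \ref{prop:barrier}. By approximation it also applies to $h=k1_{B_b}$, so $\int_{B_b}k\psi\ge0$ for every $b<1$.

The function $\chi=\Lambda u/k$ is strictly decreasing and vanishes at $1$, and $\Lambda u\psi\in L^1$. By Fubini's theorem,
\[
\int_B\Lambda u\psi=\int_0^1\Big(\int_{B_b}k\psi\Big)\,\mathrm d(-\chi)(b)\ge0 .
\]
Equality forces $\int_{B_b}k\psi=0$ for all $b$, that is, $\psi=0$.
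\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ball}(i) and \ref{thm:half}(i)]
Let $u$ be a normalized solution, and let $V$ be as in Proposition \ref{prop:barrier}. Define, independently of $u$,
\[
v_0=\frac V{V(0)},\qquad v_{j+1}=\frac{G(v_j^p)}{G(v_j^p)(0)} .
\]
By Proposition \ref{prop:barrier}, all the quotients $v_j/V$ and $u/V$ are nonincreasing. In particular, each $v_j$ is nonincreasing, $v_j\le1$, $v_1\succeq v_0$ and $u\succeq v_0$. By Proposition \ref{prop:order} and induction,
\[
v_{j+1}\succeq v_j,\qquad u\succeq v_j\qquad\mbox{for all }j .
\]
Since $v_j(0)=1$, these relations imply $M_{v_{j+1}}\le M_{v_j}$ and $v_j\ge u/u(0)$.

The lower bound and Lemma \ref{lem:bdry} show that $(v_j)_{j\ge1}$ is relatively compact in $C(\overline B)$. The monotonicity of $M_{v_j}$ shows that it has only one limit point. A multiple $u_0$ of the limit is a normalized solution. It does not depend on $u$, and $u\succeq u_0$. It remains to prove that $u=u_0$.

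By Proposition \ref{prop:order}(i), $u^p\succeq u_0^p$. Apply Lemma \ref{lem:sign} to $u_0$ and $f=u^p$. This gives $\theta>0$ and $\psi=u-\theta u_0$. Use \eqref{eq:poh} with $v=u+\theta u_0=\psi+2\theta u_0$. The mixed terms on the right side cancel, and \eqref{eq:Du} yields
\begin{align*}
\int_B\Lambda\psi^2+2\theta\int_B\Lambda u_0\psi
&=-\frac{2d}{p+1}\Big(\int_Bu^{p+1}-\theta^2\int_Bu_0^{p+1}\Big)\\
&=-\frac{2d}{p+1}\Big(\int_B\psi A\psi+2\theta\int_Bu_0^p\psi\Big).
\end{align*}
By Lemma \ref{lem:sign}, the right side is nonpositive and both terms on the left are nonnegative. Hence $\psi=0$ and $u=\theta u_0$. The equation then gives $\theta=1$. The strict monotonicity in case (B) was shown in the proof of Proposition \ref{prop:barrier}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ball}(ii) and \ref{thm:half}(ii)]
\emph{Step 1: minimizers.} A minimizer exists by \cite{FJX} in case (H), and by compactness if $p<p_*$. In case (B) with $p=p_*$ and $n\ge4\sigma$, the infimum over radial functions is attained \cite{FT}. It equals the full infimum, for the following reason.

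The partial fraction expansion of $m$ has the form $m(z)=m(0)+\sum_jd_j\big(\beta_j^{-2}-(z+\beta_j^2)^{-1}\big)$ with $d_j,\beta_j>0$. So, by the Riesz rearrangement inequality on $\Hn$ \cite[Chapter 7]{Ba}, symmetric decreasing rearrangement of $\hat v$ does not increase $\langle\hat v,m(\cH)\hat v\rangle$. It does not decrease $\int w\hat v^2\ud V$, and it preserves the $L^2$ and $L^{p_*+1}$ norms.

By part (i), in all these cases the normalized solution $u$ exists and is a multiple of a minimizer. The minimizers are therefore as stated.

\emph{Step 2: the nonradial part of the kernel.} Let $A\varphi=pu^{p-1}\varphi$ with $\varphi\in\mathring H^\sigma(B)$. Then $\varphi$ is bounded, and
\[
\hat\varphi=\cG(P_1\hat\varphi),\qquad P_1=w+ps^d\hat u^{p-1},
\]
with the same convention on $w$ as in \eqref{eq:int}. Fix a unit vector $e$, and let $\xi_e=-\hat u'\,e\cdot x/|x|$. This is the derivative of $\hat u$ along a hyperbolic translation. It lies in $L^2(\Hn)$ and is positive on $\Sigma=\{e\cdot x>0\}$. Differentiating \eqref{eq:int} gives
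\[
\xi_e=\cG(P_1\xi_e+\zeta),\qquad \zeta=-\big(w'\hat u+(s^d)'\hat u^p\big)\,e\cdot x/|x| .
\]
Here $\zeta>0$ on $\Sigma$ in case (B), and $\zeta=0$ in case (H).

On functions that are odd under the reflection in $\partial\Sigma$, the operator $\cG$ acts as an operator $\cG_\Sigma$ on $\Sigma$ with a positive symmetric kernel. If $\varphi$ is odd, then $|\hat\varphi|\le\cG_\Sigma(P_1|\hat\varphi|)$ on $\Sigma$, strictly if $\varphi$ changes sign there. Multiplying by $P_1\xi_e$ and integrating, we get
\[
\int_\Sigma P_1|\hat\varphi|\,\xi_e\ud V\le\int_\Sigma P_1|\hat\varphi|\,(\xi_e-\cG_\Sigma\zeta)\ud V .
\]
In case (B), this forces $\varphi=0$. In case (H), it shows that $\varphi$ does not change sign in $\Sigma$. The same is then true of $\hat\varphi-t\xi_e$ for every $t$, so $\hat\varphi$ is a multiple of $\xi_e$.

For a general $\varphi$ in the kernel, we apply this to its odd parts. In case (H) we first subtract from $\hat\varphi$ its $L^2(\Hn)$ projection onto the span of the $\xi_e$. All odd parts then vanish, so $\varphi$ is radial.

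\emph{Step 3: the radial part of the kernel.} The operator $T\varphi=pG(u^{p-1}\varphi)$ is compact, self-adjoint and nonnegative on $L^2(B,u^{p-1}\mathrm dx)$, and $Tu=pu$. Since $u$ is a multiple of a minimizer, $T\le1$ on $u^\perp$.

Suppose that $\ker(1-T)$ contains a nonzero radial function. Then some function $\eta u$, with $\eta$ smooth, radial and nonincreasing, is not orthogonal to it. Let $\varphi_0=\eta u-cu$, with $c$ chosen so that $\varphi_0\perp u$. Then $\varphi_0\succeq u$, and Proposition \ref{prop:order} gives $T^j\varphi_0\succeq u$ for all $j$. These functions converge to the projection $\varphi\ne0$ of $\varphi_0$ onto $\ker(1-T)$. Hence $\varphi\succeq u$ and $\int u^p\varphi=0$.

Apply Lemma \ref{lem:sign} with $f=pu^{p-1}\varphi$, so that $\psi=\varphi-\theta u$. From $0\le\int u^p\psi=-\theta\int u^{p+1}$ we get $\theta\le0$. By \eqref{eq:poh} with $v=u$, and by \eqref{eq:Du},
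\[
\int_B\Lambda u\psi=\int_B\big(x\cdot\nabla+(p+1)\alpha\big)(u^p\varphi)-2\theta\int_Bu^pDu=\frac{2d\,\theta}{p+1}\int_Bu^{p+1}\le0 .
\]
So $\psi=0$ by Lemma \ref{lem:sign}. Thus $\varphi$ is a multiple of $u$ and is orthogonal to $u$, a contradiction.

The kernel is therefore trivial in case (B), and is spanned by the $\xi_e$ in case (H). The $n$ functions listed in Theorem \ref{thm:half} are the derivatives of $\hat u$ along Killing fields whose values at $0$ form a basis. Since $\hat u$ is radial, they span the same space as the $\xi_e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
We follow Bianchi--Egnell \cite{BE}, and write $I=I_{n,\sigma,\R^n_+}$. If the inequality fails, there is a sequence $v_j\notin\mathcal M$ with $I[v_j]=1$ whose deficit is $o(\operatorname{dist}(v_j,\mathcal M)^2)$. This is a minimizing sequence. By the compactness theorem of \cite{FJX} and Theorem \ref{thm:half}(i), $\operatorname{dist}(v_j,\mathcal M)\to0$.

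After applying the symmetries and multiplying by constants, we may write $v_j=\Theta+\varphi_j$, where $I[\varphi_j]=\operatorname{dist}(v_j,\mathcal M)^2\to0$ and $\varphi_j$ is $I$-orthogonal to the tangent space of $\mathcal M$ at $\Theta$. By Taylor's formula, the deficit of $v_j$ equals
\[
I[\varphi_j]-p_*\int\Theta^{p_*-1}\varphi_j^2+o(I[\varphi_j]).
\]
By Theorem \ref{thm:half}(ii) and the compactness of $T$, this is at least $cI[\varphi_j]$ for large $j$, a contradiction.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:barrier} in case (H)}\label{sec:app}

Let $n\ge3$ and $\sigma\ge3/4$. Here $p\alpha=\gamma+1$ and $\widehat{G(v^p)}=\cG(\hat v^p)$.

\emph{Step 1: if $u$ is a normalized solution, then $\hat u/s^\gamma$ is nonincreasing.} Comparing Taylor coefficients gives
\[
s\,\frac{\mathrm d\Phi_H}{\mathrm d(r^2)}\le\frac{2\alpha(1-\sigma)}n\,\Phi_H .
\]
Since $2p\alpha(1-\sigma)/n\le2(1-\sigma)\le2\sigma-1$, the function $\phi^p/s^{\alpha+1}=\Phi_H^ps^{2\sigma-1}$ is nonincreasing. By Proposition \ref{prop:sym}, so is $\hat u^p/s^{\alpha+1}$. From \eqref{eq:H},
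\[
(\cH+\nu_j^2)s^\alpha=(\nu_j^2-a^2)s^\alpha+\alpha(1-\sigma)s^{\alpha+1},\qquad
(\cH+\nu_j^2)s^\gamma=(\nu_j^2-a^2)s^\gamma+\gamma\sigma s^{\gamma+1}.
\]
Lemma \ref{lem:ode} with $W=s^\alpha$ shows that $\hat u/s^\alpha$ is nonincreasing. Hence $\hat u^p/s^{\gamma+1}$ is nonincreasing, and Lemma \ref{lem:ode} with $W=s^\gamma$ proves the claim.

\emph{Step 2: a family of barriers.} We use the values of the parameters at $\sigma=3/4$:
\[
g=\frac n2-\frac14\le\gamma,\qquad \epsilon=\frac3{2g-1}\le p-1,\qquad \delta=\epsilon g-1=\frac{g+1}{2g-1}>\frac12 .
\]
Let $W_b=s^g(1+bs)^l$, where $b$ lies between $0$ and $b_*$, and
\[
(l,b_*)=\Big(-g,\,-\frac1{g+1}\Big)\ \mbox{ if }3\le n\le9,\qquad (l,b_*)=\Big(3,\,\frac{g+6}{20}\Big)\ \mbox{ if }n\ge10 .
\]
Put $z=bs/(1+bs)$. Then $\vartheta z=z(1-z)$, $lz\ge0$ and $\vartheta\log W_b=g+lz$. By \eqref{eq:H}, $(\cH+\frac1{16})W_b=sQW_b$ with
\[
Q=(g+lz)(\tfrac34+lz)+lz(1-z)-lb(1-z)\big(\tfrac32+(l-1)z\big).
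\]
We claim that for all these $b$ and all $s\in[0,1]$,
\begin{equation}\label{eq:Q}
Q>0,\qquad \vartheta\log Q<\delta+\epsilon lz .
\end{equation}

Let $3\le n\le9$, so that $1<g<5$ and $z\le0$. Then $Q=g(1-z)(E_0+E_1|z|)$ with $E_0=\frac34(1+2b)>0$ and $E_1=(g+1)(1+b)$. The second inequality in \eqref{eq:Q} reduces to
\[
(g-2)E_1|z|<(g+1)E_0 .
\]
It holds because $E_1|z|\le1$ and $(g+1)E_0\ge\frac34(g-1)>\max\{0,g-2\}$.

Let $n\ge10$, so that $g\ge19/4$ and $z\ge0$. Then $Q=Q_0+Q_1z+Q_2z^2$, where
\[
Q_0=\tfrac34(g-6b)\ge\tfrac3{40}(7g-18),\qquad Q_1=3g+\tfrac{21}4-\tfrac32b\ge2.7g,\qquad Q_2=6(1+b)\le0.3g+7.8 .
\]
We have $3\epsilon Q_1\ge12$, and therefore $(2-\delta)Q_2\le0.45g+11.7\le\frac16Q_1+3\epsilon Q_1$. Hence
\begin{align*}
(\delta+3\epsilon z)Q-\vartheta Q
&\ge\delta Q_0-(1-\delta)Q_1z+\big((1+3\epsilon)Q_1-(2-\delta)Q_2\big)z^2\\
&\ge\delta Q_0-(1-\delta)Q_1z+\tfrac56Q_1z^2 .
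\end{align*}
This is positive if $(1-\delta)^2Q_1<\frac{10}3\delta Q_0$. Since $Q_1\le3g+\frac{21}4$, that inequality follows from
\[
(7g-18)(2g-1)(g+1)-(g-2)^2(12g+21)=2g^3-2g^2+11g-66>0 .
\]
This proves \eqref{eq:Q}.

\emph{Step 3: sliding.} Inequality \eqref{eq:Q} says that $\vartheta\log\big(W_b^{1+\epsilon}/(\cH+\frac1{16})W_b\big)>0$ on $[0,1]$. By compactness there is $\eta>0$ such that, if $b,b'$ are in the above range and $|b-b'|\le\eta$, then both
\[
\frac{W_b^{1+\epsilon}}{(\cH+\frac1{16})W_{b'}}\qquad\mbox{and}\qquad\frac{W_b^{1+\epsilon}}{W_{b'}}
\]
are nonincreasing in $r$.

Let $v\in\cX$ be positive with $\hat v/W_b$ nonincreasing. Then $\hat v^p/W_b^{1+\epsilon}$ is nonincreasing. Since $\nu_j^2\ge\frac1{16}$, the quotient $(\cH+\nu_j^2)W_{b'}/\hat v^p$ is nondecreasing for every $j$. By Lemma \ref{lem:ode}, $\cG(\hat v^p)/W_{b'}$ is nonincreasing.

Put $V=s^{-\alpha}W_{b_*}$, which is bounded and nonincreasing because $g>\alpha$. Taking $b=b'=b_*$ proves part (i). For a normalized solution, $\hat u/W_0$ is nonincreasing by Step 1. Moving $b$ from $0$ to $b_*$ in finitely many steps shows that $u/V$ is nonincreasing.

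\emph{Step 4: $\Lambda V/k$ is strictly decreasing.} This will complete the proof of part (ii). By \eqref{eq:Lambda}, $\Lambda V/k$ is a positive multiple of $(2-s)s^{-1}W_{b_*}/\omega$. This function is real analytic and nonconstant, so it suffices to show that it is nonincreasing.

Let $c=\max\{0,(2g-3)/3\}$ and $Y=s^{g-3/2}(1+cs)^{3/4}$. By \eqref{eq:H},
\[
\Big(\cH+\frac{25}{16}\Big)Y=\frac3{16}\Big(1+\frac1c\Big)\Big(\frac{cs}{1+cs}\Big)^2Y\quad(n\ge4),\qquad
\Big(\cH+\frac{25}{16}\Big)Y=\frac3{16}\,sY\quad(n=3).
\]
Since $a+1\ge5/4$, \eqref{eq:sturm} shows that $Y/\omega$ is nonincreasing. It remains to check that $\vartheta\log\big((2-s)s^{-1}W_{b_*}/Y\big)\ge0$, that is,
\begin{equation}\label{eq:last}
\frac{lb_*s}{1+b_*s}-\frac s{2-s}\ge\frac34\cdot\frac{cs}{1+cs}-\frac12,\qquad 0\le s\le1 .
\end{equation}

If $3\le n\le9$, then $c\le2$, so the right side is nonpositive. The left side is $\frac{gs}{g+1-s}-\frac s{2-s}$, which is nonnegative because $g\ge1$.

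If $n\ge10$, then $c>2$ and $b_*=(3c+15)/40>1/2$. The left side of \eqref{eq:last} is at least the concave function
\[
\varrho(s)=\frac{3b_*s}{1+b_*s}-s\ge0 .
\]
This proves \eqref{eq:last} for $s\le2/c$. For $2/c\le s\le1$, the right side is at most $\frac{c-2}{4(c+1)}$, so by concavity it suffices to check the two endpoints. There,
\[
\varrho(1)=\frac{6c-10}{3c+55},\qquad \varrho(2/c)=\frac{9c^2-c-30}{c(23c+15)} .
\]
The required inequalities are equivalent to $21c^2-65c+70\ge0$ and $13c^3+63c^2-94c-120\ge0$. Both hold for $c\ge2$. \qed

\end{document}
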